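\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\jb}{\mathbf{j}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Gb}{\mathbf{\Gamma}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\ka}{\boldsymbol{\kappa}}
\newcommand{\omb}{\boldsymbol{\omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}{\mathcal{L}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Parametric Instability of Shear Flows]{A Short Proof of Parametric Instability for Shear Flows of the 3-Dimensional Euler Equations}
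\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinusoidal shear flows are steady solutions of the Euler equations in a periodic box. Dullin and Worthington proved that in three dimensions each of them is parametrically unstable. We derive this theorem from one explicit solution of the linearised equations, which has zero pressure and is checked by differentiation. One choice of its constants gives a growing Fourier coefficient for a dense set of flows. Another gives growth of the $L^2$ norm of the vorticity for every flow. No decomposition of the operator, spectral theory or two-dimensional result is used. Separately, we give self-contained proofs of the accompanying results on reduction to two dimensions, stable classes and hyperbolic eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

A parallel flow of an ideal fluid can be stable in the plane and unstable in space. This paper concerns the steady states
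\begin{equation}\label{eq:steady}
V^*=\frac{2\Gb\times\pb}{|\pb|^2}\sin(\pb\cdot\xb),\qquad
\Omega^*=2\Gb\cos(\pb\cdot\xb),\qquad \Gb\cdot\pb=0,
\end{equation}
in a three-dimensional periodic box with arbitrary side lengths. Here $\pb$ is a nonzero wave vector of the box and $\Gb\in\R^3$. The main result of Dullin and Worthington \cite[\S5.2]{DW} is that all of them are parametrically unstable: there are linearly unstable members of the family as close to $V^*$ as one likes.

Their proof linearises the equations for the vorticity Fourier modes and splits them into classes. Each class is rotated to a normal form and then projected, mode by mode, onto the divergence-free subspace. The resulting infinite matrix is nilpotent when a certain angle vanishes, and a lattice argument shows that this happens for a dense set of $\Gb$. We replace the construction of this matrix by the single formula \eqref{eq:wave}. The whole proof is Lemma~\ref{lem:wave} and Theorem~\ref{thm:main}.

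The example $V^*=\sin x\,(0,\varphi,1)$ in the cube of side $2\pi$ shows the idea. If $\varphi=m/l$ is rational, the linearised equations have the solution
\[
\ub=(1,\,-t\varphi\cos x,\,-t\cos x)\,\cos(ly-mz),
\]
which grows in every norm. For any $\varphi$ at all they have the solution
\[
\ub=\big(0,\,\cos(z-t\sin x),\,0\big),
\]
whose vorticity grows linearly in $L^2$. The second solution shows that the linear stability asserted in \cite{DW} for irrational slopes in certain boxes depends on the norm. It fails for the $L^2$ norm of the vorticity. It holds class by class in the rescaled variables used there, as we confirm in Theorem~\ref{thm:stable}.

Both growth mechanisms are classical. The first is the lift-up effect of Ellingsen and Palm \cite{EP} and Landahl \cite{Lan}. The second is vortex stretching by the shear; see \cite{BGM} for both effects in Couette flow. Both solutions are linearisations of the pressureless flows of DiPerna and Majda \cite{DiM}, whose vorticity growth was studied by Yudovich \cite{Yud}; see also \cite{BT}. Formula \eqref{eq:wave} is a case in which the geometric optics ansatz of \cite{FV,LH} is exact. Our contribution is the observation that this one formula proves the theorem for every $\pb$ and every box.

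Sections~\ref{sec:class} and~\ref{sec:hyp} are not needed for the main theorem. They treat the other results of \cite{DW} in the same velocity variables. In particular, we obtain a positive eigenvalue in the cube whenever $|\pb|>\sqrt2$, in place of $|\pb|>\sqrt3+3/2$.

\section{The Linearised Euler Equations}

\subsection{Linearisation about a Shear Flow}

Let the box have sides $2\pi/\kappa_x$, $2\pi/\kappa_y$, $2\pi/\kappa_z$, and put $\ka=(\kappa_x,\kappa_y,\kappa_z)$. Its wave vectors form the lattice $\Lat=\kappa_x\Z\times\kappa_y\Z\times\kappa_z\Z$. Fix $\pb\in\Lat\setminus\{\mathbf 0\}$ and write
\[
s=\pb\cdot\xb,\qquad \al=\frac{2\Gb\times\pb}{|\pb|^2},\qquad V^*=\al\sin s .
\]
The map $\Gb\mapsto\al$ is a linear bijection of the plane $\pb^\perp$, with inverse $\Gb=\frac12\pb\times\al$. We may therefore perturb $\al$ instead of $\Gb$. We assume $\Gb\ne\mathbf 0$ throughout. The fluid at rest is a limit of such flows, so its parametric instability follows from theirs.

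Linearising $\partial_tV+(V\cdot\nabla)V+\nabla P=0$, $\nabla\cdot V=0$ about $V^*$ gives
\begin{equation}\label{eq:lin}
D\ub+(\pb\cdot\ub)\,\al\cos s+\nabla P=0,\qquad \nabla\cdot\ub=0,\qquad
D:=\partial_t+\sin s\;\al\cdot\nabla .
\end{equation}
We require $\ub$ to have zero mean. Then $\ub$ is determined by $\omb=\nabla\times\ub$, and \eqref{eq:lin} is equivalent to the linearised vorticity equation studied in \cite{DW}. The Fourier coefficients satisfy $|\omb_\jb|=|\jb|\,|\ub_\jb|$. We allow complex solutions, since their real and imaginary parts are again solutions. We write $\|\cdot\|$ for the $L^2$ norm with total measure one.

\subsection{Notions of Instability}

\begin{definition}
The steady state \eqref{eq:steady} is \emph{linearly unstable} if \eqref{eq:lin} has a smooth solution with $\|\omb(t)\|$ unbounded for $t\ge0$. Following \cite{DW}, it is \emph{parametrically unstable} if arbitrarily small changes of $\Gb$ within $\pb^\perp$ produce linearly unstable steady states.
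\end{definition}

A more demanding notion of linear instability asks that one fixed coefficient $\omb_\jb(t)$ be unbounded. This forces growth of the energy and of every Sobolev norm, and it is what the nilpotent classes of \cite{DW} provide. We prove parametric instability for this notion too, so the result does not depend on our choice of norm.

\section{Linearly Unstable Shear Flows}\label{sec:main}

\subsection{Solutions without Pressure}

We look for a wave whose phase is carried along by the shear.

\begin{lemma}\label{lem:wave}
Let $\kb\in\Lat$ not be parallel to $\pb$, and let $\bb\in\R^3$ satisfy $\bb\cdot\kb=0$ and $(\bb\cdot\pb)(\al\cdot\kb)=0$. Then
\begin{equation}\label{eq:wave}
\ub=\big(\bb-t\,(\bb\cdot\pb)\,\al\cos s\big)\,e^{i\phi},\qquad
\phi=\kb\cdot\xb-t\,(\al\cdot\kb)\sin s,
\end{equation}
is a periodic solution of \eqref{eq:lin} with zero mean and $P=0$.
\end{lemma}

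\begin{proof}
Since $\al\cdot\pb=0$, we have $Ds=D\phi=0$. Hence
\begin{align*}
D\ub&=-(\bb\cdot\pb)\,e^{i\phi}\,\al\cos s=-(\pb\cdot\ub)\,\al\cos s,\\
\nabla\cdot\ub&=i\,\ub\cdot\nabla\phi
=i\big(\bb\cdot\kb-2t\,(\bb\cdot\pb)(\al\cdot\kb)\cos s\big)e^{i\phi}=0 .
\end{align*}
The wave vectors of $\ub$ lie in $\kb+\Z\pb\subset\Lat\setminus\{\mathbf 0\}$, so $\ub$ is periodic with zero mean.
\end{proof}

\subsection{Parametric Instability}

The product $(\bb\cdot\pb)(\al\cdot\kb)$ can vanish in two ways. Each of them gives a proof of parametric instability.

\begin{theorem}[Parametric Instability]\label{thm:main}
In every periodic box, every steady state \eqref{eq:steady} is parametrically unstable. More precisely:
\begin{enumerate}
\item[(i)] If $\al\cdot\kb=0$ for some $\kb\in\Lat$ not parallel to $\pb$, then \eqref{eq:lin} has a smooth solution with a Fourier coefficient that grows linearly in $t$. Such $\al$ are dense in $\pb^\perp$.
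\item[(ii)] For every $\al\ne\mathbf 0$ there is a smooth solution for which $\|\omb(t)\|$ grows linearly in $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\bb\ne\mathbf 0$ be the component of $\pb$ orthogonal to $\kb$. Then $\phi=\kb\cdot\xb$, and the solution \eqref{eq:wave} has the coefficient
\[
\ub_{\kb+\pb}=-\tfrac12\,t\,|\bb|^2\al .
\]
For density, write any nonzero $\al\in\pb^\perp$ as $\pb\times\qb$, and let $\kb_N$ be a point of $\Lat$ nearest to $N\qb$. Then $\al_N=\pb\times\kb_N/N$ is orthogonal to $\pb$ and $\kb_N$, and tends to $\al$ as $N\to\infty$. For large $N$ it is nonzero, so $\kb_N$ is not parallel to $\pb$.

(ii) Take any $\kb\in\Lat$ with $\al\cdot\kb\ne0$, and put $\bb=\pb\times\kb\ne\mathbf 0$. Then $\ub=\bb e^{i\phi}$ and $\omb=ie^{i\phi}\,\nabla\phi\times\bb$. The vector $\nabla\phi=\kb-t(\al\cdot\kb)\,\pb\cos s$ is orthogonal to $\bb$, so
\[
\|\omb(t)\|^2=|\bb|^2\Big(|\kb|^2+\tfrac12t^2(\al\cdot\kb)^2|\pb|^2\Big).\qedhere
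\]
\end{proof}

The condition in (i) says that $\Gb$, $\pb$ and $\kb$ are coplanar. It is exactly the condition for a nilpotent class in \cite[\S5.1]{DW}.

\subsection{Nonlinear Instability}

It is suggested in \cite{DW} that none of these flows is nonlinearly stable. The flows of \cite{DiM}, aligned with the vectors found above, confirm this.

\begin{proposition}
For every $r$, there are global smooth solutions $V$ of the Euler equations with zero mean such that $V(0)$ is arbitrarily close to $V^*$ in $C^r$ and $\|V(t)-V^*\|\ge\|V^*\|$ for some $t>0$.
\end{proposition}

\begin{proof}
Take $\al_N$, $\kb=\kb_N$ and $\bb$ as in the proof of (i), and set
\[
V=\epsilon\,\bb\cos(\kb\cdot\xb)+\al_N\sin\big(s-\tau\cos(\kb\cdot\xb)\big),\qquad \tau=\epsilon|\bb|^2t .
\]
This field is divergence free, and it has zero mean because $\pb$ and $\kb$ are independent. It satisfies $(\al_N\cdot\nabla)V=0$ and $\partial_tV+\epsilon\cos(\kb\cdot\xb)(\bb\cdot\nabla)V=0$, so it solves the Euler equations with zero pressure. Choosing $N$ large and then $\epsilon>0$ small makes $V(0)$ close to $V^*$. The mean of $V\cdot V^*$ is $\frac12(\al_N\cdot\al)J_0(\tau)$, where $J_0$ is the Bessel function. At its first positive zero, $V$ is orthogonal to $V^*$ in $L^2$.
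\end{proof}

\section{The Class Dynamics}\label{sec:class}

\subsection{Class Decomposition}

The coefficients of \eqref{eq:lin} shift wave vectors by $\pm\pb$, so the modes in each \emph{class} $\ab+\Z\pb$, $\ab\in\Lat$, evolve on their own. If $\ab$ is parallel to $\pb$, then $\pb\cdot\ub=0$ and $(\al\cdot\nabla)\ub=0$, and the solutions are constant in time.

For the other classes we use Squire's transformation \cite{Squ}. Rescale length and time so that $|\pb|=1$, and rotate the axes so that
\[
\pb=(1,0,0),\qquad \ab=(a_x,a_y,0),\quad a_y>0,\qquad \al=(0,\alpha_y,\alpha_z).
\]
The fields in the class do not depend on $z$, so $\ub=(\partial_y\psi,-\partial_x\psi,w)$. Put $\zeta=-\Delta\psi$. The curl of the first two components of \eqref{eq:lin}, and the third component, give
\[
D\zeta=\alpha_y\sin x\;\partial_y\psi,\qquad Dw=-\alpha_z\cos x\;\partial_y\psi .
\]
After removing the factor $e^{i\ab\cdot\xb}$ we regard $\zeta,\psi,w$ as elements of $L^2(\R/2\pi\Z)$, with basis $e_n=e^{inx}$. Then $\psi=G\zeta$, where
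\[
Ge_n=d_ne_n,\qquad d_n=\frac{|\pb|^2}{|\ab+n\pb|^2},\qquad \rho_n:=1-d_n .
\]
Let $S$ and $C$ denote multiplication by $\sin x$ and $\cos x$, and let $R=S(1-G)$. With $\beta=a_y\alpha_y=\al\cdot\ab$ and $\gamma=a_y\alpha_z$, the class equations are
\begin{equation}\label{eq:class}
i\dot\zeta=\beta R\zeta,\qquad i\dot w=\beta Sw+\gamma\,CG\zeta .
\end{equation}
The first equation is a class of the two-dimensional problem, as in \cite{Li,DMW}. When $\beta=0$ the operator of \eqref{eq:class} is nonzero and has square zero. These are the nilpotent classes.

\subsection{Reducing to Two Dimensions}

\begin{definition}
The class is \emph{stable} if the solution operators of \eqref{eq:class} are uniformly bounded for $t\ge0$ in the norm $\|\zeta\|+\|w\|$. The two-dimensional class is \emph{stable} if the same holds for the first equation in the norm $\|\zeta\|$.
\end{definition}

This norm is equivalent to the $\ell^2$ norm in the rescaled variables of \cite[\S3.4]{DW}. It is weaker than $\|\omb\|$, which contains a derivative of $w$.

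Let $\beta\ne0$, and suppose that an operator $X$ satisfies
\begin{equation}\label{eq:X}
SX-XR=CG .
\end{equation}
Then $\tilde w=w+(\gamma/\beta)X\zeta$ obeys $i\partial_t\tilde w=\beta S\tilde w$, so the system decouples and $\|\tilde w\|$ is constant. Multiplication by $\cot x$ visibly solves \eqref{eq:X}. Up to additive and multiplicative constants, this is the Toeplitz operator in the Lax pair of \cite{DW}. It is unbounded, so to transfer stability we must modify it near its poles. Bounded intertwining operators for the Kolmogorov flow are constructed by the wave operator method in \cite{WZZ} and applied in three dimensions in \cite{LWZ}. Here variation of constants is enough.

\begin{lemma}\label{lem:X}
If no $\rho_n$ vanishes, then \eqref{eq:X} has a solution that is bounded on $L^2$.
\end{lemma}

\begin{proof}
Let $E=\{x:|\cos x|>|\sin x|\}$. Off $E$ put $X\zeta=\zeta\cot x$. On $E$ put $Xe_n=h_n$, where $h_0=h_1=0$ and
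\[
h_{n+1}-2i\sin x\;h_n-h_{n-1}=r_n:=\frac{2id_n}{\rho_n}\,(h_n\sin x-e_n\cos x),\qquad n\in\Z .
\]
This recurrence is \eqref{eq:X} applied to $e_n$, so only boundedness on $E$ remains to be proved.

The characteristic roots of the left side are $z_1=e^{ix}$ and $z_2=e^{i(\pi-x)}$, and $|z_1-z_2|=2|\cos x|>1$ on $E$. Define $A_n,B_n$ by $h_j=A_nz_1^j+B_nz_2^j$ for $j=n,n+1$. With $K=2/\inf|\rho_n|$,
\[
|A_n-A_{n-1}|=|B_n-B_{n-1}|=\frac{|r_n|}{|z_1-z_2|}\le Kd_n(1+|h_n|).
\]
The numbers $m_n=1+|A_n|+|B_n|$ therefore satisfy $|m_n-m_{n-1}|\le2Kd_n\min(m_n,m_{n-1})$. Since $m_0=1$ and $d_n=O(n^{-2})$, they are bounded by $\prod_j(1+2Kd_j)<\infty$. It follows that $A_n,B_n$ have bounded limits $A_\pm,B_\pm$ as $n\to\pm\infty$, with errors $O(1/|n|)$ uniformly on $E$.

Split a trigonometric polynomial $\zeta=\sum\zeta_ne_n$ into its parts $\zeta^+$ with $n\ge0$ and $\zeta^-$ with $n<0$. On $E$,
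\[
X\zeta(x)=\sum_\pm\big(A_\pm(x)\zeta^\pm(x)+B_\pm(x)\zeta^\pm(\pi-x)\big)+O\Big(\sum_n\frac{|\zeta_n|}{1+|n|}\Big).
\]
By Parseval's identity and the Cauchy--Schwarz inequality, this has norm $O(\|\zeta\|)$.
\end{proof}

If some $\rho_n$ vanishes, then $R$ has an embedded eigenvalue. The next proof shows that this causes instability already in two dimensions, an effect established for monotone shear flows in \cite{LRWZ}.

\begin{theorem}[Reduction to Two Dimensions]\label{thm:red}
Let $\Gb,\pb,\ab$ be linearly independent, that is, $\beta\ne0$. Then the class and its two-dimensional class have the same spectrum, and one is stable if and only if the other is.
\end{theorem}

\begin{proof}
The operator $S$ has purely essential spectrum $[-1,1]$, and $R-S$ is compact. So $\beta[-1,1]$ lies in the spectrum of $\beta R$. Approximate eigenvectors $(0,w)$ show that it also lies in the spectrum of the triangular operator on the right of \eqref{eq:class}. For $\lambda$ outside this interval $\beta S-\lambda$ is invertible, so the two spectra agree there too.

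Stability of the class clearly implies stability of its first equation. Conversely, suppose that $e^{-i\beta Rt}$ is bounded for $t\ge0$. By Lemma~\ref{lem:X} and the conservation of $\|\tilde w\|$, it suffices to show that no $\rho_n$ vanishes.

First, $R$ has dense range. If $R^*h=(1-G)Sh=0$, then $h\sin x$ is a combination of the $e_n$ with $\rho_n=0$. These indices satisfy $|a_x+n|<1$, so $h\sin x=Ae_j+Be_{j+1}$ for some $j$. As $h\in L^2$, this must vanish at $0$ and $\pi$, whence $h=0$.

The averages $T^{-1}\int_0^Te^{-i\beta Rt}\,dt$ are uniformly bounded and tend to zero on the range of $R$ as $T\to\infty$. Hence they tend to zero on every vector. If $\rho_n$ vanished they would fix $e_n$, a contradiction.
\end{proof}

\subsection{Flows with Stable Classes}

The next statement uses the original axes of the box. It shows that the growth of a single coefficient in Theorem~\ref{thm:main}(i) cannot be extended to all $\Gb$.

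\begin{theorem}[Stable Classes]\label{thm:stable}
Let $\pb$ lie on the $x$-axis, let $\kappa_y,\kappa_z>|\pb|$, and let $\kappa_z\Gamma_y/(\kappa_y\Gamma_z)$ be an irrational number. Then every class not parallel to $\pb$ is stable. Consequently each Fourier coefficient of each smooth solution of \eqref{eq:lin} is bounded for $t\ge0$.
\end{theorem}

\begin{proof}
Let $\ab=(\kappa_xj,\kappa_ym,\kappa_zl)$ with $(m,l)\ne(0,0)$. Then $\beta$ is a nonzero multiple of $\kappa_y\Gamma_zm-\kappa_z\Gamma_yl\ne0$. Also $|\ab+n\pb|\ge\min(\kappa_y,\kappa_z)>|\pb|$, so $\inf\rho_n>0$. The energy--Casimir form $\langle(1-G)\zeta,\zeta\rangle=\sum\rho_n|\zeta_n|^2$, used in \cite{Li}, is conserved because $S$ and $G$ are self-adjoint. Thus the two-dimensional class is stable, and Theorem~\ref{thm:red} applies.
\end{proof}

\section{Hyperbolic Shear Flows}\label{sec:hyp}

\subsection{A Positive Eigenvalue}

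The two-dimensional part of the following lemma is proved in \cite{DLMVW} by the continued fraction method of Meshalkin and Sinai \cite{MS}. We keep their matching at $n=0$ and replace the continued fractions by an energy identity. For a count of the unstable eigenvalues in two dimensions, see \cite{DM}.

\begin{lemma}\label{lem:eig}
Suppose that $\ab\in\Lat$ satisfies
\begin{equation}\label{eq:a}
\al\cdot\ab\ne0,\qquad |\ab|<|\pb|<|\ab\pm\pb|\quad\text{for both signs}.
\end{equation}
Then \eqref{eq:lin} has a nonzero smooth solution $e^{\lambda t}\ub(\xb)$ with $\lambda>0$.
\end{lemma}

\begin{proof}
Replacing $\ab$ by $-\ab$ if necessary, assume $\beta>0$. By \eqref{eq:a}, $\rho_0<0$ and $0<\rho_n<1$ for $n\ne0$. With $g_n=\rho_n\zeta_n$ and $\lambda=\beta\mu/2$, the equation $\lambda\zeta=-i\beta R\zeta$ reads
\begin{equation}\label{eq:rec}
\mu\,g_n/\rho_n=g_{n+1}-g_{n-1}.
\end{equation}
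Fix $g_0=1$ and $\mu>0$. The equations with $n\ne0$ form a real linear system in $\ell^2(\Z\setminus\{0\})$. Its matrix is $\mu\operatorname{diag}(1/\rho_n)\ge\mu$ plus a bounded antisymmetric matrix, and its right side has norm $\sqrt2$. So it has a unique solution, continuous in $\mu$, of norm at most $\sqrt2/\mu$. Since $\sum_{n\in\Z}g_n(g_{n+1}-g_{n-1})=0$, the remaining equation $n=0$ is equivalent to
\[
F(\mu):=\sum_{n\ne0}g_n^2/\rho_n=1/|\rho_0| .
\]
As $\mu\to\infty$ we have $F\to0$. If $F$ stayed bounded as $\mu\to0$, then \eqref{eq:rec} for odd $n$ would give $g_{2j}\to g_0=1$ for every $j$, forcing $F\to\infty$. So $F$ is unbounded, and by continuity it takes the required value.

Finally, $(\lambda+i\beta\sin x)\zeta=i\beta SG\zeta$ and $G$ gains two derivatives, so $\zeta$ is smooth. The second equation of \eqref{eq:class} is solved by $w=-i\gamma\,CG\zeta/(\lambda+i\beta\sin x)$.
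\end{proof}

\subsection{Exponentially Unstable Shear Flows}

\begin{theorem}[Hyperbolic Shear Flows]
The linearisation about \eqref{eq:steady} has a positive eigenvalue if $\Lat=\Z^3$ and $|\pb|>\sqrt2$. In a general box it has one if $|\pb|>2|\ka|$.
\end{theorem}

\begin{proof}
We find a vector satisfying \eqref{eq:a}, whose inequalities mean $2|\ab\cdot\pb|<|\ab|^2<|\pb|^2$. First let $\Lat=\Z^3$, with coordinate vectors $\eb_j$.
\begin{itemize}
\item If $p_j\Gamma_j\ne0$ for some $j$, take $\ab=\pb\times\eb_j$. Then $\al\cdot\ab=-2\Gamma_j$, $\ab\cdot\pb=0$ and $|\ab|^2=|\pb|^2-p_j^2$.
\item If $\pb$ lies on an axis, take $\ab=\eb_j$ with $\alpha_j\ne0$. Then $\ab\cdot\pb=0$ and $|\ab|=1$.
\item Otherwise $\pb$ has two nonzero components and $\Gb$ lies on the remaining axis. After permuting and reflecting the axes, $\pb=(m,l,0)$ with $m\ge2$ and $l\ge1$, and $\al$ is parallel to $(-l,m,0)$. Take $\ab=(-l,m-1,1)$. Then $\al\cdot\ab\ne0$ and
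\[
|\pb|^2-|\ab|^2=2m-2>0,\qquad |\ab|^2-2|\ab\cdot\pb|=(m-1)^2+(l-1)^2>0 .
\]
\end{itemize}
In a general box put $\cb=\frac34|\pb|\,\al/|\al|$, so that $|\cb\pm\pb|=\frac54|\pb|$. A lattice point $\ab$ nearest to $\cb$ has $|\ab-\cb|\le\frac12|\ka|<\frac14|\pb|$, which gives \eqref{eq:a}.
\end{proof}

By Theorem~\ref{thm:stable}, any threshold of this kind must depend on the box.

\section{Conclusion}

Parametric instability of the flows \eqref{eq:steady} is caused by perturbations that create no pressure. For these the linearised equations can be integrated along the straight particle paths, and the theorem is read off from the result. The arithmetic of $\Gb$ matters only if one asks for growth of a fixed Fourier coefficient. Growth of the vorticity in $L^2$, and nonlinear instability, occur for every nonzero flow in the family.

\end{document}
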